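\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Mclex}{\mathsf{Mclex}}
\newcommand{\mclex}{\mathsf{mclex}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\loc}{\mathsf{loc}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\Mal}{\mathsf{Mal}}
\newcommand{\Uni}{\mathsf{Uni}}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\Inf}{\mathsf{Inf}}

\title{The global structure of the matrix taxonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Matrix properties are exactness properties of finitely complete categories, such as being Mal'tsev, arithmetical, unital or subtractive. Implication between them is decidable, and finite fragments of the resulting posets $\Mclex$ and $\Mclex_\ast$ have been drawn by computer. We study these posets as a whole. Apart from the trivial classes, both are dense, and every proper interval contains a copy of every countable poset. Two elements of $\Mclex$ have a least upper bound only if they are comparable. The first-order theory of each poset is computably equivalent to true arithmetic. On the positive side, we find all the pointed matrix properties with a given Bourn localization. We also settle two problems of Hoefnagel and Jacqmin: pointed matrix classes are closed under finite intersections, and matrices with two rows define exactly six of them. Three rows already produce every countable poset.
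\end{abstract}

\section*{Introduction}

Many conditions of categorical algebra say that an internal relation which contains certain tuples must contain one more. Z.~Janelidze~\cite{J06a} recorded such a condition as an extended matrix, with the premises as left columns and the conclusion as right column. For example,
$$\Mal=\left[\begin{array}{ccc|c} x&y&y&x\\ y&y&x&x\end{array}\right],\qquad
\Uni=\left[\begin{array}{cc|c} x&\ast&x\\ \ast&x&x\end{array}\right],\qquad
\Sub=\left[\begin{array}{cc|c} x&\ast&x\\ x&x&\ast\end{array}\right]$$
define Mal'tsev, unital~\cite{Bourn} and subtractive~\cite{J05} categories, where $\ast$ stands for a zero morphism. Ordered by inclusion, the collections of finitely complete categories defined by one matrix without $\ast$ form a poset $\Mclex$. Allowing $\ast$ and restricting to pointed categories gives a poset $\Mclex_\ast$. Bourn localization~\cite{J06b}, which imposes a pointed property on all fibres of the fibration of points, is an order-preserving map $\Loc\colon\Mclex_\ast\to\Mclex$.

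The programme of describing these posets is known as matrix taxonomy. Hoefnagel, Jacqmin and Janelidze~\cite{HJJ} gave an algorithm for the order of $\Mclex$ and proved that it is an infinite meet-semilattice. Hoefnagel and Jacqmin~\cite{HJ} gave an algorithm for $\Mclex_\ast$, and computed finite parts of this poset and of the fibres of $\Loc$. They asked whether $\Mclex_\ast$ is closed under finite intersections, and conjectured that matrices with two rows give only the six classes they had found. Related work deals with matrices in two variables~\cite{HJJW}, with the matrices which imply the Mal'tsev property~\cite{HJMal}, with arithmeticity in the regular context~\cite{HJAri} and with partial algebras~\cite{HJPar}.

A finite fragment cannot tell which of its coverings and least upper bounds persist in the whole poset, or whether a list of characterizations through the fibration of points is complete. We answer these questions for matrices of all sizes. Call a poset \emph{universal} if every countable poset embeds in it.

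Our first main result is that every proper interval of non-trivial classes, in either poset, is universal (Theorem~\ref{thm:intervals}). In particular, no arrow between non-trivial classes in the Hasse diagrams of~\cite{HJJ,HJ} is a covering in the whole poset. The second is that two incomparable elements of $\Mclex$ never have a least upper bound (Corollary~\ref{cor:joins}). The third is that the arithmetic of the natural numbers can be interpreted in each poset using the order alone (Theorem~\ref{thm:arithmetic}). So although each single implication is decidable, no computable list of axioms yields exactly the first-order facts about the taxonomy. In contrast, Bourn localization has a finite description: each fibre of $\Loc$ over a non-degenerate class is a finite union of intervals whose ends can be computed (Theorem~\ref{thm:fibres}). The two problems of~\cite{HJ} are solved along the way.

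Some of our methods have precedents in other subjects. Universality of intervals was proved for the homomorphism order of graphs in~\cite{FHLN}, and our passage from finite sets to arbitrary countable posets is a device from that area (see also~\cite{HN}). Lagerkvist and Wahlstr\"om~\cite{LW} add coordinates to a relation in order to make it invariant under finitely many partial operations, and study the partial operations defined by composites of a Mal'tsev operation. Sections~\ref{sec:intervals} and~\ref{sec:varieties} use related ideas. Finally, non-pointed matrices with a fixed number of rows resemble the full template dependencies of database theory, for which a jump from finite to infinite between two and three attributes was found in~\cite{FMUY}.

The sections have the following contents:
\begin{itemize}
\item Section~\ref{sec:prelim} fixes notation and states the results we use from earlier work.
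\item Section~\ref{sec:rows} treats intersections, and matrices with two or three rows.
\item Section~\ref{sec:intervals} proves that intervals are universal.
\item Section~\ref{sec:joins} is about least upper bounds.
\item Section~\ref{sec:fibres} describes the fibres of Bourn localization.
\item Section~\ref{sec:varieties} shows that no non-degenerate element of $\Mclex$ is determined by the varieties it contains.
\item Section~\ref{sec:theory} interprets arithmetic in both posets.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

We work in two contexts, the non-pointed and the pointed one. A statement which names neither is made in both. A \emph{relation} on a non-empty finite family $(X_i)_{i\in I}$ of finite sets is a non-empty subset of $\prod_i X_i$. In the pointed context the sets $X_i$ and the maps between them are pointed, and relations are required to contain the tuple $0=(\ast,\dots,\ast)$.

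A \emph{matrix} on $(X_i)_{i\in I}$ is a pair $M=(B,h)$ consisting of a relation $B$, the set of \emph{left columns}, and a tuple $h\in\prod_iX_i$, the \emph{right column}. Its rows are indexed by~$I$, and the elements of $X_i$ other than $\ast$ are the variables of row~$i$. A finitely complete (pointed) category $\mathbb C$ has \emph{$M$-closed relations} if the following holds for each monomorphism $R\rightarrowtail\prod_iC_i$, each object $Z$ and all maps $f_i\colon X_i\to\mathbb C(Z,C_i)$: if $(f_i(b_i))_i$ factors through $R$ for every $b\in B$, then so does $(f_i(h_i))_i$. These categories form the \emph{matrix class} $\mclex\{M\}$, or $\mclex_\ast\{M\}$ in the pointed context. For a set $\Sigma$ of matrices, $\Sigma\Rightarrow M$ means that the intersection of the classes of the members of $\Sigma$ is contained in the class of~$M$. We then call $M$ a \emph{consequence} of~$\Sigma$.

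Adding the left column $0$ does not change a pointed matrix class, and we omit this column in displays. Requiring $B\neq\varnothing$ excludes only the least element of $\Mclex$. A matrix and its class are \emph{trivial} if all categories in the class are preorders, \emph{anti-trivial} if the class is the largest one, and \emph{degenerate} in either case. There are two trivial classes in $\Mclex$ and one in $\Mclex_\ast$, and they form a chain below all other classes. A matrix $(B,h)$ is anti-trivial exactly when $h\in B$. For these facts see~\cite{HJJ} and~\cite[Sections~3 and~4]{HJ}.

A \emph{substitution} is a map $\varphi\colon\prod_{i\in I}X_i\to\prod_{j\in J}Y_j$ of the form
$$\varphi(t)_j=\varphi_j(t_{\rho(j)}),$$
where $\rho\colon J\to I$ is any function and $\varphi_j\colon X_{\rho(j)}\to Y_j$ are maps. We say that $\varphi(h)$ is \emph{derived from} $\varphi(B)$ by $M=(B,h)$. A relation is \emph{$M$-sharp} if it contains every tuple derived by $M$ from one of its subsets, and \emph{$\Sigma$-sharp} if it is $M$-sharp for all $M\in\Sigma$. Let $\cl_\Sigma(R)$ be the least $\Sigma$-sharp relation containing~$R$. Substitutions compose, so
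$$\varphi(\cl_\Sigma(R))\subseteq\cl_\Sigma(\varphi(R)).$$
In particular $\cl_\Sigma(R)$ is unchanged when the sets $X_i$ are enlarged, provided that no new entries can be derived. The algorithms of~\cite{HJJ,HJ} rest on the next two theorems.

\begin{theorem}[{\cite{HJJ}, \cite[Corollary~5.3]{HJ}}]\label{thm:criterion}
If $h\in\cl_\Sigma(B)$, then $\Sigma\Rightarrow(B,h)$. The converse holds if $\Sigma$ has no trivial member.
\end{theorem}

\begin{theorem}[{\cite[Theorem~2.3]{HJJ}, \cite[Theorem~3.1]{HJ}}]\label{thm:trivial}
A matrix $M$ is non-trivial if and only if the equality relation on every non-empty finite (pointed) set is $M$-sharp.
\end{theorem}

Thus, when $\Sigma$ has no trivial member, $\Sigma\Rightarrow M$ holds if and only if every $\Sigma$-sharp relation is $M$-sharp, and all consequences of $\Sigma$ are non-trivial. We shall use Theorem~\ref{thm:trivial} in the following form. Say that a function $\theta$ on a set $T$ of tuples is \emph{determined at $j$} if $\theta(r)$ depends only on~$r_j$.

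\begin{lemma}\label{lem:functional}
Let $t$ be derived from $T$ by a non-trivial matrix.
\begin{enumerate}[label=(\arabic*)]
\item At each coordinate, $t$ agrees with some member of~$T$.
\item Let $\theta$ be a function on $T$ which is determined at $j$ and at~$j'$. If $r,r'\in T$ satisfy $r_j=t_j$ and $r'_{j'}=t_{j'}$, then $\theta(r)=\theta(r')$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:trivial}, maps $f,f'$ with $f(r_j)=f'(r_{j'})$ for all $r\in T$ satisfy $f(t_j)=f'(t_{j'})$. For (1), take $j=j'$, let $f$ be the identity, and let $f'$ be a retraction onto the set of $j$-th entries of~$T$. For (2), take $f,f'$ with $f(r_j)=\theta(r)=f'(r_{j'})$ for all $r\in T$. In the pointed context, use $\theta(0)$ as base point of their codomain.
\end{proof}

A tuple $t$ is \emph{$q$-covered} by a relation $R$ if on any set of at most $q$ coordinates it agrees with some member of~$R$. A matrix $(B,h)$ is $q$-covered if $h$ is $q$-covered by~$B$. A tuple derived from $T$ by a $q$-covered matrix $M$ is $q$-covered by~$T$. Hence every relation with at most $q$ coordinates is $M$-sharp, and $M$ is non-trivial if $q\geqslant2$.

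The \emph{Bourn localization} $\Loc(\mathcal C)$ of a collection $\mathcal C$ of pointed categories consists of the finitely complete categories for which all fibres of the fibration of points lie in~$\mathcal C$. For a pointed matrix $N$, let $N_\loc$ be the non-pointed matrix obtained by forgetting base points, so that $0$ becomes an ordinary left column. For a non-pointed matrix $M$, let $M_\ast$ be obtained by adjoining new base points and the left column~$0$.

\begin{theorem}[{\cite{J06b}, \cite[Section~4]{HJ}}]\label{thm:loc}
Let $M$ be a non-pointed and $N$ a pointed matrix. Then $\Loc(\mclex_\ast\{N\})=\mclex\{N_\loc\}$, and $N_\loc$ is trivial if and only if $N$ is. Moreover $(M_\ast)_\loc\Leftrightarrow M$, and $M_\ast\Rightarrow N$ if and only if $M\Rightarrow N_\loc$. In particular, $M\mapsto M_\ast$ preserves and reflects implication.
\end{theorem}

\section{Intersections and matrices with few rows}\label{sec:rows}

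Finite intersections of classes in $\Mclex$ belong to $\Mclex$~\cite{HJJ}. The corresponding question for $\Mclex_\ast$ was left open in~\cite[Section~4]{HJ}.

\begin{theorem}\label{thm:meets}
The intersection of two pointed matrix classes is a pointed matrix class, for which a matrix can be computed. Hence $\Mclex_\ast$ is a meet-semilattice.
\end{theorem}

\begin{proof}
Let $M=(B,h)$ and $N=(C,g)$ have row sets $I$ and~$J$. We may assume that neither is anti-trivial, so there are rows $i_0,j_0$ with $h_{i_0}\neq\ast$ and $g_{j_0}\neq\ast$. For tuples $b$ and $c$ indexed by $I$ and $J$, define a tuple $\langle b,c\rangle=(b',c')$ indexed by $I\sqcup J$ by
$$b'=\begin{cases}b&\text{if }c_{j_0}=g_{j_0},\\0&\text{otherwise,}\end{cases}\qquad
c'=\begin{cases}c&\text{if }b_{i_0}=h_{i_0},\\0&\text{otherwise.}\end{cases}$$
Let $K$ have left columns $\langle b,c\rangle$, for $b\in B$ and $c\in C$, and right column $\langle h,g\rangle=(h,g)$. The two projections show that $K\Rightarrow M$ and $K\Rightarrow N$. Conversely, the maps $\langle -,c\rangle$ and $\langle h,-\rangle$ are pointed substitutions. So $M$ derives $\langle h,c\rangle$ for every $c\in C$, and $N$ derives $\langle h,g\rangle$ from these tuples.
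\end{proof}

Next we prove the conjecture of~\cite[Section~6]{HJ}.

\begin{theorem}\label{thm:two}
The pointed matrices with two rows define exactly six classes: the two degenerate ones, and those of unital, subtractive, strongly unital and pointed Mal'tsev categories.
\end{theorem}

\begin{proof}
These six classes are distinct and are given by matrices with two rows~\cite{HJ}, and `strongly unital' is equivalent to `unital and subtractive'~\cite{J05}. Let $M=(B,(a,b))$ be a non-degenerate matrix on $(X,Y)$. View $B$ as the edge set of a bipartite graph on $X\sqcup Y$. The vertices $a$ and $b$ are not adjacent. By Lemma~\ref{lem:functional}, applied to the function which sends an edge to its connected component, they lie in the same component.

Suppose that this component does not contain the edge~$0$. Send $a$ and $b$ to $x$, the other vertices of the component to $y$, and all remaining vertices to~$\ast$. This substitution shows $M\Rightarrow\Mal_\ast$. Conversely, a $\Mal_\ast$-sharp relation joins the ends of every path of length three, hence of every path of odd length. So $\Mal_\ast\Rightarrow M$.

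Now suppose that the component contains~$0$. If $R\supseteq B$ is $\Sub$-sharp and $(u,v)\in R$, then $(u,\ast)\in R$ if and only if $(\ast,v)\in R$. Following paths from the edge $0$, we find $(a,\ast),(\ast,b)\in R$. Therefore $\{\Uni,\Sub\}\Rightarrow M$, and $\Sub\Rightarrow M$ if $a$ or $b$ is~$\ast$. We also have two implications in the other direction.
\begin{enumerate}[label=(\roman*)]
\item If $a\neq\ast$ and $(a,\ast)\notin B$, then $M\Rightarrow\Sub$. Indeed, send $a$ and the elements of $Y\setminus\{b,\ast\}$ to $x$, and everything else to~$\ast$. The same holds with the rows exchanged.
\item If $a\neq\ast\neq b$, then $M\Rightarrow\Uni$. Indeed, send $a$ and $b$ to $x$, and everything else to~$\ast$.
\end{enumerate}
If $a$ or $b$ is $\ast$, then (i) applies and $M\Leftrightarrow\Sub$. Otherwise (ii) applies. In that case either $B$ contains both $(a,\ast)$ and $(\ast,b)$, so that $M\Leftrightarrow\Uni$, or (i) applies as well, so that $M\Leftrightarrow\{\Uni,\Sub\}$.
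\end{proof}

With one more row, no such list is possible. We use the theorem that finite simple graphs, ordered by the existence of a homomorphism and taken up to homomorphic equivalence, form a universal poset~\cite{PT,HN}.

\begin{theorem}\label{thm:three}
The classes defined by matrices with three rows form a universal poset.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:loc}, it suffices to treat the non-pointed context. For a finite simple graph $G$, let $G^+$ be the disjoint union of $G$ and an edge $\{o,o'\}$. Writing $\sim$ for adjacency in $G^+$, put
$$R_G=\{(v,v,0)\mid v\in G^+\}\cup\{(u,v,1)\mid u\sim v\},\qquad M_G=(R_G,(o,o,1)).$$
The matrix $M_G$ is $2$-covered. We claim that, for triangle-free non-bipartite graphs, $M_G\Rightarrow M_H$ if and only if there is a homomorphism $G\to H$.

A homomorphism extends by the identity on $\{o,o'\}$ and gives a substitution which proves the implication. Conversely, if $M_G\Rightarrow M_H$, then $R_H$ is not $M_G$-sharp. Take a substitution $\varphi$ with $\varphi(R_G)\subseteq R_H$ and $\varphi(o,o,1)\notin R_H$. It uses all three rows, since $M_G$ is $2$-covered. By the symmetry between the first two coordinates there are two cases. In both, the map $e$ applied to the third row satisfies $e(0)\neq e(1)$, because $\varphi(o,o,0)\in R_H$.

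In the first case $\varphi(u,v,c)=(fu,f'v,ec)$. If $e$ is the identity, then $f=f'$ is a homomorphism $G^+\to H^+$. If $e$ exchanges $0$ and $1$, then $u\sim v$ gives $fu=f'v\sim fv$, so $f$ is again a homomorphism. Since $H$ has an edge, $H^+$ maps to $H$, and hence so does~$G$.

In the second case $\varphi(u,v,c)=(ec,fu,f'v)$, where $f'$ has values in $\{0,1\}$. Put $a=e(0)$ and $a'=e(1)$. The relation $R_H$ contains $(a,fo,f'o)$ and $(a',fo,f'o')$, but not $(a',fo,f'o)$. So $f'o\neq f'o'$. It follows that $fo$ is equal to one of $a,a'$ and adjacent to the other, whence $a\sim a'$. If $u\sim v$ and $f'u=f'v=c$, then $R_H$ contains $(a,fu,c)$ and $(a',fu,c)$. For $c=0$ this gives $a=a'$, and for $c=1$ it gives a triangle. So $f'$ is a proper $2$-colouring of $G$, which is impossible. The claim follows.

It remains to see that triangle-free non-bipartite graphs are universal. Non-bipartite graphs are, since the bipartite ones form a finite chain at the bottom of the homomorphism order. Let $\widehat G$ arise from $G$ by replacing each edge with a path of length three. It is triangle-free, and it is non-bipartite if $G$ is. A homomorphism $G\to H$ induces one $\widehat G\to\widehat H$. For the converse, label the vertices of the path which replaces an edge $uv$ of $H$ by $u,v,u,v$, in this order. The ends of any walk of length three in $\widehat H$ then have adjacent labels. So a homomorphism $\widehat G\to\widehat H$, restricted to the vertices of $G$ and followed by the labelling, is a homomorphism $G\to H$.
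\end{proof}

\section{Intervals}\label{sec:intervals}

Our basic construction repeats the coordinates of a relation and then adds tuples which a matrix with few columns cannot use. Let $R$ be a relation on $(X_i)_{i\in I}$, let $\pi\colon J\to I$ be a surjection, and let $Y_j\supseteq X_{\pi(j)}$. Write $r^\pi=(r_{\pi(j)})_{j\in J}$ and $R^\pi=\{r^\pi\mid r\in R\}$. Given $E\subseteq\prod_jY_j$, call $e\in E$ \emph{private at $j$} if $e_j\notin X_{\pi(j)}$ and no other member of $E$ has the same $j$-th entry. We say that $E$ is \emph{$m$-sparse} if, for any set of at most $m$ members of $E$ and any $i\in I$, there is a $j\in\pi^{-1}(i)$ at which all of them are private.

\begin{lemma}\label{lem:padding}
Let $N$ be a non-trivial matrix with at most $m$ left columns. If $R$ is $N$-sharp and $E$ is $m$-sparse, then $R^\pi\cup E$ is $N$-sharp.
\end{lemma}

\begin{proof}
Let $t$ be derived by $N$ from $T\subseteq R^\pi\cup E$. For each $i$, choose $j(i)\in\pi^{-1}(i)$ at which all members of $T\cap E$ are private, and choose $u^i\in T$ which agrees with $t$ at~$j(i)$. For $j\in\pi^{-1}(i)$, the function $u\mapsto u_j$ on $T$ is determined at~$j(i)$. By Lemma~\ref{lem:functional}, $u^i$ therefore agrees with $t$ on all of $\pi^{-1}(i)$.

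The quotient map on $T$ which collapses $T\cap R^\pi$ to a point is determined at every~$j(i)$. So either all the $u^i$ are the same member of $E$, or all of them lie in~$R^\pi$. In the first case $t\in E$. In the second, $t=r^\pi$ for some $r\in\prod_iX_i$. Fix $r'\in R$, and consider the substitution whose $i$-th coordinate reads coordinate $j(i)$, fixes $X_i$, and sends all other values to~$r'_i$. It maps $T$ into $R$ and $t$ to~$r$. Hence $r\in R$.
\end{proof}

Iterating this construction weakens a matrix in infinitely many independent ways.

\begin{lemma}\label{lem:independent}
Let $\mathcal F$ be a non-empty finite set of matrices. There are non-trivial matrices $Z_1,Z_2,\dots$ and, for each $M\in\mathcal F$ and each finite set $A$ of positive integers, a matrix $M_A$, such that:
\begin{enumerate}[label=(\arabic*)]
\item $M_\varnothing=M$, and $M_A\Rightarrow M_{A'}$ whenever $A\subseteq A'$;
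\item $Z_s\Rightarrow M_A$ whenever $s\in A$;
\item if $N\in\mathcal F$ is non-trivial and $N\not\Rightarrow M$, then $\{N\}\cup\{Z_s\mid s\notin A\}\not\Rightarrow M_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n$ bound the numbers of rows in~$\mathcal F$, and write $[k]=\{1,\dots,k\}$. We define $Z_s$ recursively. Let $m_s$ bound the numbers of left columns in $\mathcal F\cup\{Z_1,\dots,Z_{s-1}\}$, and put
$$q_s=2nk_1\cdots k_{s-1},\qquad k_s=m_sq_s+1.$$
The matrix $Z_s$ has row set $[k_s]$ and right column $(x,\dots,x)$. For each $q_s$-element subset $S\subseteq[k_s]$, it has a left column with entry $x$ on $S$ and a new variable $y_{s,S}$ elsewhere. In the pointed context it also has the left column~$0$. It is $q_s$-covered, hence non-trivial.

Let $M=(B,h)\in\mathcal F$ be a matrix on $(X_i)_{i\in I}$. Put $I_A=I\times\prod_{s\in A}[k_s]$, with projection $\pi\colon I_A\to I$. For $s\in A$ and $S$ as above, let $e^{s,S}$ be the tuple whose entry at $(i,\ell)\in I_A$ is $h_i$ if $\ell_s\in S$, and $y_{s,S}$ otherwise. For any relation $R$ on $(X_i)$, let $R_A$ consist of $R^\pi$ and all these tuples. Define $M_A=(B_A,h^\pi)$.

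Repeating coordinates along the projection $I_{A'}\to I_A$ proves (1). For (2), use at the coordinate $(i,\ell)$ the row $\ell_s$ of $Z_s$, with $x$ replaced by~$h_i$.

For (3), let $R=\cl_N(B)$. Then $h\notin R$, so $h^\pi\notin R_A$, while $B_A\subseteq R_A$. It suffices to show, by induction on $|A|$, that $R_A$ is sharp for $N$ and for each $Z_s$ with $s\notin A$. If $s$ exceeds every element of $A$, then $|I_A|\leqslant q_s$, so $R_A$ is $Z_s$-sharp. This also settles the case $A=\varnothing$. Otherwise let $a=\max A$. The relation $R_A$ arises from $R_{A\setminus\{a\}}$ by repeating each coordinate $k_a$ times and adding the tuples~$e^{a,S}$. These form an $m_a$-sparse set, because $m_a$ sets of size $q_a$ cannot cover~$[k_a]$. So Lemma~\ref{lem:padding} applies to $N$ and to each $Z_s$ with $s<a$ and $s\notin A$.
\end{proof}

\begin{theorem}\label{thm:intervals}
Let $\mathcal C\subsetneq\mathcal D$ be two classes in $\Mclex$, or two classes in $\Mclex_\ast$, with $\mathcal D$ non-trivial. Then the matrix classes strictly between $\mathcal C$ and $\mathcal D$ form a universal poset.
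\end{theorem}

\begin{proof}
If $\mathcal C$ is the least element of $\Mclex$, replace it with the other trivial class. Let $M$ and $N$ define $\mathcal C$ and $\mathcal D$, and apply Lemma~\ref{lem:independent} to $\{M,N\}$. For any family $\mathcal A$ of finite sets of positive integers,
\begin{equation}\label{eq:free}
\{N\}\cup\{M_{A'}\mid A'\in\mathcal A\}\Rightarrow M_A\quad\text{if and only if}\quad A'\subseteq A\text{ for some }A'\in\mathcal A.
\end{equation}
Indeed, `if' follows from (1). If no $A'$ is contained in $A$, then by (2) each $M_{A'}$ follows from some $Z_s$ with $s\notin A$, and (3) applies.

Let $p_1,p_2,\dots$ enumerate a countable poset with order~$\preceq$. Put
$$A_b=\{c\leqslant b\mid p_c\preceq p_b\},\qquad \Sigma_a=\{N\}\cup\{M_{A_c}\mid c\leqslant a,\ p_a\preceq p_c\}.$$
Then $\Sigma_a\Rightarrow M_{A_b}$ if and only if $p_a\preceq p_b$. To see this, suppose first that $p_a\preceq p_b$. If $b\leqslant a$, then $M_{A_b}\in\Sigma_a$, and if $b>a$, then $A_a\subseteq A_b$. Conversely, if $\Sigma_a\Rightarrow M_{A_b}$, then~\eqref{eq:free} gives a $c$ with $p_a\preceq p_c$ and $c\in A_c\subseteq A_b$, so $p_a\preceq p_b$.

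It follows that $\Sigma_a$ implies all members of $\Sigma_b$ exactly when $p_a\preceq p_b$. Each $\Sigma_a$ is finite, so it defines a matrix class, and this class lies between $\mathcal C$ and~$\mathcal D$. It differs from $\mathcal C$ by~\eqref{eq:free} with $A=\varnothing$, and from $\mathcal D$ by~\eqref{eq:free} with $\mathcal A=\varnothing$.
\end{proof}

\begin{corollary}
The poset $\Mclex_\ast$ is dense. The only covering pair in $\Mclex$ consists of the two trivial classes.
\end{corollary}

\begin{remark}
Applying~\eqref{eq:free} to families of singletons shows that arbitrary sets of matrices define exactly $2^{\aleph_0}$ collections of categories between $\mathcal C$ and~$\mathcal D$.
\end{remark}

\section{Least upper bounds}\label{sec:joins}

A least upper bound of two matrix classes would be the strongest matrix property which generalizes both. In the non-pointed context, the following theorem shows that no weaker property can account for all their common consequences.

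\begin{theorem}\label{thm:disjunction}
Let $L$, $M$ and $N$ be non-pointed matrices such that $L$ is non-trivial, $L\not\Rightarrow M$ and $L\not\Rightarrow N$. Then $M$ and $N$ have a common consequence which is not a consequence of~$L$.
\end{theorem}

\begin{proof}
Let $L$ have $m$ left columns. Write $M=(B,h)$, with row set $I$, and let $R=\cl_L(B)$, so that $h\notin R$. For tuples $r^1,\dots,r^d$ indexed by $I$, let $r^1\otimes\dots\otimes r^d$ be the tuple indexed by $I^d$ whose entry at $(i_1,\dots,i_d)$ is $(r^1_{i_1},\dots,r^d_{i_d})$. Let $R^{\otimes d}$ be the set of such tuples with all factors in~$R$.

This relation is $L$-sharp. Indeed, let $t$ be derived from a subset of it. By Lemma~\ref{lem:functional}, the $l$-th component of the entry of $t$ at $(i_1,\dots,i_d)$ depends only on~$i_l$. So $t=t^1\otimes\dots\otimes t^d$. A substitution extracts the $l$-th factor, whence $t^l\in R$.

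The operation $\otimes$ is a substitution in each argument separately. Replacing the factors by $h$ one at a time, we get $M\Rightarrow(R^{\otimes d},h^{\otimes d})$. Moreover, a member of $R^{\otimes d}$ agrees with $h^{\otimes d}$ on at most $(|I|-1)^d$ coordinates. Choose $d$ with $m(|I|-1)^d<|I|^d$, and treat $N$ in the same way. After renaming, we have consequences $(R,h)$ of $M$ and $(R',h')$ of $N$, on families $(X_i)_{i\in I}$ and $(X'_j)_{j\in J}$, such that:
\begin{itemize}
\item $R$ and $R'$ are $L$-sharp;
\item for any set of at most $m$ members of $R$ there is a coordinate at which all of them differ from $h$, and likewise for $R'$ and~$h'$.
\end{itemize}

We glue these two matrices along their right columns. The new row set is $I\times J$, and the set of entries at $(i,j)$ is $X_i\sqcup X'_j$ with $h_i$ and $h'_j$ identified. Regard $r\in R$ as the tuple with entry $r_i$ at $(i,j)$, and $r'\in R'$ as the tuple with entry~$r'_j$. Then $h$ and $h'$ become one tuple, which lies outside $U=R\cup R'$. The matrix $(U,h)$ is a consequence of $M$ and of~$N$. It remains to prove that $U$ is $L$-sharp.

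Let $t$ be derived by $L$ from $T\subseteq U$. Choose $i_0$ at which all members of $T\cap R$ differ from $h$, and $j_0$ at which all members of $T\cap R'$ differ from~$h'$. Whether a member of $T$ lies in $R$ or in $R'$ is determined at each coordinate $(i,j_0)$ and at each coordinate $(i_0,j)$. By Lemma~\ref{lem:functional} and symmetry, we may assume that at each of these coordinates $t$ agrees with a member of $T\cap R$.

Put $r_i=t_{(i,j_0)}\in X_i$. Read the coordinates $(i,j_0)$, fix $X_i$, and send all other values to the $i$-th entry of a fixed member of~$R$. This substitution maps $T$ into $R$ and $t$ to $r$, so $r\in R$.

Now consider any $(i,j)$. For $v\in X_i\setminus\{h_i\}$, a member of $T$ has entry $v$ at $(i,j)$ if and only if it has entry $v$ at $(i,j_0)$. By Lemma~\ref{lem:functional}, $t_{(i,j)}=v$ if and only if $r_i=v$. Similarly, for $w\in X'_j\setminus\{h'_j\}$, we have $t_{(i,j)}=w$ if and only if $t_{(i_0,j)}=w$, and the latter is false. Therefore $t_{(i,j)}=r_i$, and $t\in U$.
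\end{proof}

\begin{corollary}\label{cor:joins}
Two elements of $\Mclex$ have a least upper bound if and only if they are comparable. Neither $\Mclex$ nor $\Mclex_\ast$ is a lattice.
\end{corollary}

\begin{proof}
Let $M$ and $N$ define incomparable elements of $\Mclex$; such pairs exist by Theorem~\ref{thm:three}. An upper bound $L$ is non-trivial and implies neither of them. By Theorem~\ref{thm:disjunction}, it is not the least one. If $M_\ast$ and $N_\ast$ had a least upper bound $K$ in $\Mclex_\ast$, then by Theorem~\ref{thm:loc} the matrix $K_\loc$ would be a least upper bound of $M$ and~$N$.
\end{proof}

\begin{example}\label{ex:join}
The first assertion of the corollary fails in $\Mclex_\ast$. Consider
$$L=\left[\begin{array}{ccc|c}x&\ast&x&x\\ \ast&x&x&x\\ \ast&\ast&x&\ast\end{array}\right],\qquad
\Inf=\left[\begin{array}{cc|c}x&x&x\\ x&\ast&\ast\\ \ast&x&\ast\end{array}\right].$$
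A \emph{restriction} of a tuple is obtained by replacing some entries with~$\ast$. The matrix $\Uni$ derives the sum of two tuples with disjoint supports, and $L$ does so when both are restrictions of a third given tuple. Thus $\Uni\Rightarrow L$. The matrices $L$ and $\Inf$ derive only restrictions of given tuples. So if $(B,h)$ is a consequence both of $\Uni$ and of $\{L,\Inf\}$, then $h$ is a sum of left columns with disjoint supports, and is also a restriction of a left column. The matrix $L$ then derives the successive partial sums. Hence $L$ is the least upper bound of the classes defined by $\Uni$ and by $\{L,\Inf\}$. These are incomparable, since the same descriptions give $\Uni\not\Rightarrow\Inf$ and $\{L,\Inf\}\not\Rightarrow\Uni$.
\end{example}

\section{The fibres of Bourn localization}\label{sec:fibres}

Each pointed matrix $N$ with $N_\loc\Leftrightarrow M$ characterizes the categories in $\mclex\{M\}$ through their fibration of points. We now find all such~$N$.

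\begin{theorem}\label{thm:fibres}
From a non-degenerate non-pointed matrix $M$, one can compute pointed matrices $N_1,\dots,N_r$ such that the following are equivalent for every pointed matrix~$N$:
\begin{enumerate}[label=(\arabic*)]
\item $\Loc(\mclex_\ast\{N\})=\mclex\{M\}$.
\item $M_\ast\Rightarrow N$, and $N\Rightarrow N_l$ for some $l\in\{1,\dots,r\}$.
\end{enumerate}
The classes defined by these matrices $N$ form a universal poset.
\end{theorem}

\begin{proof}
Let $M=(B,h)$ be a matrix on $(X_i)_{i\in I}$. A non-pointed matrix $(Q,t)$ on the same family becomes a pointed one when the entries of some $z\in Q$ are chosen as base points. Let $\Gamma$ be the finite set of non-trivial pointed matrices obtained in this way. Using Theorem~\ref{thm:meets}, form one matrix for the conjunction of each subset of~$\Gamma$. Let $N_1,\dots,N_r$ be those among them which satisfy (1). They can be found by Theorems~\ref{thm:criterion} and~\ref{thm:loc}. Since $\Loc$ preserves the order, (2) implies (1).

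Assume (1). Then $N$ is non-trivial and $M_\ast\Rightarrow N$. Let $N'$ be the conjunction of all members of $\Gamma$ implied by~$N$. Suppose that $N_\loc$ derives $t\in\prod_iX_i$ from $Q$ by a substitution~$\varphi$. Choosing $\varphi(0)$ for the base points makes $\varphi$ a pointed substitution. The resulting pointed matrix $(Q,t)$ is implied by $N$, hence by $N'$, and so $N'_\loc\Rightarrow(Q,t)$ in the non-pointed context. It follows that $\cl_{N'_\loc}(B)$ is $N_\loc$-sharp, and therefore contains~$h$. Thus
$$N'_\loc\Rightarrow M\Rightarrow N_\loc\Rightarrow N'_\loc.$$
So $N'$ is one of the $N_l$, and (2) holds.

By Theorem~\ref{thm:intervals}, the last assertion follows once we find an $N$ which satisfies (1) and does not imply~$M_\ast$. Let $m$ be least such that $M$ follows from its consequences with at most $m$ left columns. Finitely many of them, say $M_1,\dots,M_k$, suffice. Let $R$ be the closure of $B$ under all consequences of $M$ with fewer than $m$ left columns, so that $h\notin R$. Turn each $M_l$ into a pointed matrix $K_l$ by choosing one of its left columns for the base points, and let $N$ be the conjunction of the~$K_l$. By its definition $\Loc$ preserves intersections, so $N$ satisfies (1).

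Adjoin a new base point to each~$X_i$. We show that $R\cup\{0\}$ is $K_l$-sharp for each $l$, which gives $N\not\Rightarrow M_\ast$. Let $t$ be derived by $K_l$ from $T\subseteq R\cup\{0\}$. Then $0\in T$ and $|T|\leqslant m$. Whether a member of $T$ is $0$ is determined at every coordinate. By Lemma~\ref{lem:functional}, either $t=0$ or no entry of $t$ is~$\ast$. In the latter case choose $u\in T\setminus\{0\}$. The non-pointed substitution which replaces $\ast$ with $u_i$ in coordinate $i$ fixes $t$ and maps $T$ onto $T\setminus\{0\}$. Hence $(T\setminus\{0\},t)$ is a consequence of $M$ with fewer than $m$ left columns, and $t\in R$.
\end{proof}

For Mal'tsev categories we obtain a converse to the characterizations of Bourn~\cite{Bourn} and Janelidze~\cite{J05}. It shows that the two maximal elements observed in~\cite[Section~6]{HJ} remain the only ones for matrices of any size.

\begin{corollary}
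A pointed matrix class has the class of Mal'tsev categories as its Bourn localization if and only if it contains all pointed Mal'tsev categories and is contained in the class of unital categories or in that of subtractive categories.
\end{corollary}

\begin{proof}
The condition is sufficient because $\Uni_\loc$ and $\Sub_\loc$ are copies of~$\Mal$. Conversely, let $N_\loc\Leftrightarrow\Mal$. Then $\Mal_\ast\Rightarrow N$. The only tuple in $\{x,y\}^2$ which is not a left column of $\Mal$ is $(x,x)$, so $N_\loc$ derives it from left columns by a single substitution~$\varphi$. Take $\varphi(0)$ for the base points. If $\varphi(0)=(y,y)$, this gives $N\Rightarrow\Uni$. If $\varphi(0)$ is $(x,y)$ or $(y,x)$, it gives $N\Rightarrow\Sub$.
\end{proof}

\begin{example}
The matrix for majority categories has left columns $(y,x,x)$, $(x,y,x)$ and $(x,x,y)$, and closing them under this matrix adds only the right column $(x,x,x)$. The same argument applies, and all three choices of base points give the matrix $\Inf$ of Example~\ref{ex:join}. So the fibre over majority categories is the single interval from pointed majority categories to $\mclex_\ast\{\Inf\}$.
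\end{example}

\section{Matrix classes with the same varieties}\label{sec:varieties}

A variety has $M$-closed relations, for a non-pointed matrix $M=(B,h)$, if and only if it has a term $p$ satisfying $p((b_i)_{b\in B})=h_i$ for each row~$i$~\cite{J06a}. It was found in~\cite{HJJ} that an implication may hold for varieties and fail for finitely complete categories. In fact this happens for every non-degenerate premise.

\begin{theorem}
Let $M$ be a non-degenerate non-pointed matrix. The subclasses of $\mclex\{M\}$ in $\Mclex$ which contain the same varieties as $\mclex\{M\}$ form a universal poset.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:intervals}, it suffices to find a matrix $K$ with $M\not\Rightarrow K$ which holds in every variety with $M$-closed relations. Let $M=(B,h)$ have row set $I$, and put $m=|B|$. The left columns of $K$ are indexed by the words of length $m$ in the alphabet $B$, and its right column is $(x,\dots,x)$. Its rows are indexed by the pairs $(l,\sigma)$ with $0\leqslant l<m$ and $\sigma\colon B^l\to I$. In this row, the entry of a word $ubv$, with $u\in B^l$ and $b\in B$, is $x$ if $b_{\sigma(u)}=h_{\sigma(u)}$, and is a variable named $(u,b_{\sigma(u)},v)$ otherwise.

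Let $p$ be a term for $M$. It is idempotent. Compose it with itself along the full $B$-branching tree of depth $m$, and evaluate on the row $(l,\sigma)$. For $u\in B^l$, the value at the node $ub$ depends only on $u$ and $b_{\sigma(u)}$, and it is $x$ when $b_{\sigma(u)}=h_{\sigma(u)}$. By the identity for the row $\sigma(u)$, the value at $u$ is~$x$. So the value at the root is $x$, and the composite is a term for~$K$.

Consider a non-empty set of at most $m$ words. The number of their prefixes of length $l$ is non-decreasing for $0\leqslant l\leqslant m$, and lies between $1$ and~$m$. So for some $l<m$, each prefix $u$ of length $l$ is followed by a unique letter~$b$. As $h\notin B$, we may choose $\sigma(u)$ with $b_{\sigma(u)}\neq h_{\sigma(u)}$. In the row $(l,\sigma)$ the entries of our words are then distinct, and different from~$x$. In particular, the right column of $K$ is not a left column. Also, every function on these columns is determined at that row. By Lemma~\ref{lem:functional}, a tuple derived from them by $M$ is one of them. Hence the set of left columns of $K$ is $M$-sharp, and $M\not\Rightarrow K$.
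\end{proof}

\section{The first-order theory}\label{sec:theory}

Let $P$ be the poset of non-trivial classes in $\Mclex$ or in $\Mclex_\ast$. It is a meet-semilattice, and it is first-order definable in the whole poset. In this section lower-case letters $a,b,c,x$ denote elements of $P$, and we use the sharp relations and the closure operator of a class, which do not depend on the matrix chosen for it. Put
$$W(a,b,c)=\text{the set of maximal elements of }\{x\in P\mid c\leqslant x,\ x\wedge b\leqslant a\}.$$
Membership in $W(a,b,c)$ is expressed by one first-order formula in the language of posets. The next theorem therefore lets first-order formulas quantify over finite antichains.

\begin{theorem}\label{thm:antichains}
The sets $W(a,b,c)$ are exactly the finite antichains of~$P$.
\end{theorem}

\begin{proof}
Let $a$ be defined by a matrix on $(X_i)$. For $x\in P$, let $x'\geqslant x$ be the conjunction of all matrices on $(X_i)$ implied by~$x$. Every $x'$-sharp relation on $(X_i)$ is $x$-sharp, so $x\wedge b\leqslant a$ implies $x'\wedge b\leqslant a$. Hence $x=x'$ for each $x\in W(a,b,c)$. There are finitely many possibilities for $x'$, so $W(a,b,c)$ is a finite antichain. It is empty if $b$ and $c$ are the top element and $a$ is not.

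Now let $\{x_1,\dots,x_r\}$ be a non-empty antichain, and put $c=x_1\wedge\dots\wedge x_r$. Let $c$ be defined by a matrix with $m$ left columns. Repeating rows if necessary, represent the $x_l$ by matrices $(B_l,h^l)$ with a common row set $I$, where $|I|\geqslant2$, and with pairwise disjoint sets of variables. Regard $B=\bigcup_lB_l$ as a relation on $(X_i)_{i\in I}$, where $X_i$ is the union of the $i$-th sets of these matrices. For every $x\in P$,
\begin{equation}\label{eq:test}
x\leqslant x_l\quad\text{if and only if}\quad h^l\in\cl_x(B).
\end{equation}
Indeed, a substitution retracts $B$ onto $B_l$ and fixes $h^l$: send the variables of the other matrices to the entries of a fixed member of $B_l$, taken to be $0$ in the pointed context.

\emph{Construction of $a$ and $b$.} Put $q=|I|+3$, and choose pairwise distinct integers $n_{i,v}\geqslant2$ for $i\in I$ and $v\in X_i$. Let $J=I\times[k]$, with projection $\pi\colon J\to I$, where $k$ is large. For each $q$-element subset $S\subseteq J$, let $e^S$ be the tuple with entry $z$ on $S$ and $y_S$ elsewhere, where $z$ and the $y_S$ are new variables. We then alter some of these tuples. For each pair $(i,v)$, choose $n_{i,v}$ sets $S$ which do not contain $(i,1)$, and change the entry of $e^S$ at $(i,1)$ to~$v$. No set $S$ is to be chosen twice. Call the altered tuples \emph{marked}, and let $E$ be the set of all the~$e^S$. We take $k$ so large that these choices are possible and
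$$k>mq+1,\qquad |J|-1>q\sum_{i,v}n_{i,v}.$$
The first inequality makes $E$ an $m$-sparse set. With $\bar z=(z,\dots,z)$, let $a$ and $b_l$ be the classes of the matrices
$$(B^\pi\cup E,\ \bar z)\qquad\text{and}\qquad(B^\pi\cup E\cup\{(h^l)^\pi\},\ \bar z).$$
They are $q$-covered, hence non-trivial. Put $b=b_1\wedge\dots\wedge b_r$.

We claim that, for $x\geqslant c$, one has $x\wedge b\leqslant a$ if and only if $x\leqslant x_l$ for some~$l$. This gives $W(a,b,c)=\{x_1,\dots,x_r\}$. If $x\leqslant x_l$, then $(h^l)^\pi\in\cl_x(B^\pi)$, and $b_l$ then derives~$\bar z$. For the converse, let $x\geqslant c$ be below none of the $x_l$, and put $Q=\cl_x(B^\pi\cup E)$.

\emph{The shape of $Q$.} By Lemma~\ref{lem:padding}, the relation $\cl_c(B)^\pi\cup E$ is $c$-sharp, hence $x$-sharp. So $Q=R^\pi\cup E$ for a relation $R$ on $(X_i)$, and $\bar z\notin Q$. Read the coordinates $(i,2)$, fix $X_i$, and send the new variables to the entries of a fixed member of~$B$. This substitution maps $B^\pi\cup E$ into $B$, so $R\subseteq\cl_x(B)$. By~\eqref{eq:test}, no $h^l$ belongs to~$R$. It remains to show that $Q$ is $b_l$-sharp for each~$l$.

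\emph{A tuple $t$ which is $q$-covered by $Q$ lies in $Q\cup\{\bar z\}$.} If $t$ has an entry $y_S$, then comparing it with $Q$ on that coordinate and any other one gives $t=e^S$. Suppose that $t$ has no such entry. Call an entry \emph{old} if it lies in one of the sets~$X_i$. Members of $E$ have at most one old entry. So if $t$ has two old entries, then it is $(|I|+1)$-covered by $R^\pi$, and this forces $t\in R^\pi$. If $t$ has exactly one old entry, then at each of the other $|J|-1$ coordinates some marked tuple has entry~$z$. This contradicts the second inequality above. If $t$ has no old entry, then $t=\bar z$.

\emph{The tuple $\bar z$ cannot be derived.} Suppose that a substitution $\varphi$, with row map $\rho\colon J\to J$, maps the left columns of $b_l$ into $Q$ and fixes~$\bar z$. Then $\varphi(e^S)$ has entry $z$ on $\rho^{-1}(S)$, so $|\rho^{-1}(S)|\leqslant q$ for every~$S$. If $\rho$ were not injective, some $q+1$ elements of $J$ would be mapped into one $q$-element set. So $\rho$ is a permutation, $\varphi(e^S)=e^{\rho^{-1}(S)}$, and $\varphi$ permutes~$E$.

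Let $\Pi_j$ be the partition of $E$ according to the $j$-th entry. Each block of $\Pi_{\rho(j)}$ is mapped by $\varphi$ into a block of $\Pi_j$, so $|\Pi_j|\leqslant|\Pi_{\rho(j)}|$. Summing over $j$ shows that equality holds throughout. Hence blocks are mapped onto blocks, and their sizes are preserved. The blocks of the variables $y_S$ have size~$1$. Those of $z$ have size $\binom{|J|-1}{q-1}\geqslant|J|-1$, which exceeds every~$n_{i,v}$. So the only block of size $n_{i,v}$ in any of these partitions is the block of $v$ in $\Pi_{(i,1)}$. It follows that $\rho(i,1)=(i,1)$ and $\varphi_{(i,1)}(v)=v$ for all $i\in I$ and $v\in X_i$.

The tuple $\varphi((h^l)^\pi)\in Q$ thus has entry $h^l_i$ at $(i,1)$ for every~$i$. As $|I|\geqslant2$, it is not in~$E$. So it lies in $R^\pi$, and $h^l\in R$, which is a contradiction. Every tuple derived by $b_l$ from a subset of $Q$ is $q$-covered by $Q$, so we conclude that $Q$ is $b_l$-sharp. Therefore $x\wedge b\not\leqslant a$.
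\end{proof}

\begin{theorem}\label{thm:arithmetic}
The structure $(\mathbb N,+,\cdot)$ is interpretable without parameters in each of the posets $\Mclex$ and $\Mclex_\ast$. The first-order theory of each poset is many-one equivalent to that of $(\mathbb N,+,\cdot)$. In particular, it is neither decidable nor computably axiomatizable.
\end{theorem}

\begin{proof}
We represent a natural number by the finite antichains of that size in $P$, coded by triples as in Theorem~\ref{thm:antichains}. We must define equality of size, addition and multiplication.

Write $U\lhd D$ if the restriction of $\leqslant$ to $U\times D$ is the graph of a bijection from $U$ to~$D$. We claim that finite antichains $U$ and $U'$ have the same size if and only if there are finite antichains $D$, $V$ and $D'$ with
$$U\lhd D,\qquad V\lhd D,\qquad V\lhd D',\qquad U'\lhd D'.$$
The condition is clearly sufficient, and it holds if $U$ and $U'$ are empty. Otherwise, let $U$ and $U'$ be given by matrices $M_1,\dots,M_r$ and $M'_1,\dots,M'_r$, and apply Lemma~\ref{lem:independent} to the set of all of them. Let $V$, $D$ and $D'$ be given by the matrices $Z_l$, $(M_l)_{\{l\}}$ and $(M'_l)_{\{l\}}$ respectively, for $1\leqslant l\leqslant r$. Both $M_l$ and $Z_l$ imply $(M_l)_{\{l\}}$. For $k\neq l$ we have $M_k\not\Rightarrow M_l$, so by part (3) of the lemma neither $M_k$ nor $Z_k$ implies $(M_l)_{\{l\}}$. The same holds for the~$M'_l$. These facts show that $V$, $D$ and $D'$ are antichains of size $r$, and they give the four required relations.

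Subsets of antichains are antichains. So $|U|+|U'|=|U''|$ is expressed by saying that $U''$ is the disjoint union of two antichains of the same sizes as $U$ and~$U'$. Next, $|U|\cdot|U'|=|U''|$ holds if and only if there are antichains $V$ and $D$ such that:
\begin{itemize}
\item $|V|=|U|$ and $|D|=|U''|$;
\item each element of $D$ is above exactly one element of $V$;
\item for each element of $V$, the elements of $D$ above it form a set of size~$|U'|$.
\end{itemize}
These conditions imply the equation by counting. When the equation holds, such antichains exist because every finite poset embeds in $P$, by Theorem~\ref{thm:intervals}. This completes the interpretation, and reduces the theory of $(\mathbb N,+,\cdot)$ to that of the poset.

Conversely, matrices are finite objects, and implication between them is decidable~\cite{HJJ,HJ}. So each first-order sentence about the poset translates effectively into a sentence of arithmetic.
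\end{proof}

\end{document}
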